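# Twin-width on surfaces from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kráľ, Pekárková and Štorgel proved that graphs of Euler genus $g$ have twin-width at most $18\sqrt{47g}+O(1)$, using a strengthened product structure theorem. We give a short, self-contained proof of the stronger bound $32\sqrt g+583$. The contraction sequence is greedy, and its analysis uses only Euler's formula. As a by-product, the method shows that graphs with no $K_t$ minor have twin-width $2^{O(t)}$.

## 1. Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé and Watrigant [4], who showed that it is bounded on every proper minor-closed class. Planar graphs have twin-width at most 8 (Hliněný and Jedelský [8]), and Hliněný [7] gave a short proof of a slightly weaker bound. For Euler genus $g$, Bonnet, Kwon and Wood [5] proved the bound $205g+583$.

The best previous bound for large $g$ is due to Kráľ, Pekárková and Štorgel [10]: every graph $G$ of Euler genus $g\ge1$ satisfies

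$$\operatorname{tww}(G)\le 6\max\{3\sqrt{47g}+1,\;2^{24}\}=18\sqrt{47g}+O(1). \tag{1}$$

They also showed that the order $\sqrt g$ is optimal, and that for fixed $g$ the contraction sequence can be found in quadratic time.

To my knowledge, theirs is the only previous proof of an $O(\sqrt g)$ bound. It cuts the surface open along paths of a breadth-first search tree and decomposes the resulting disc by two inductions based on Sperner's lemma. This gives a new product structure theorem. The graph is then contracted layer by layer along a tree-decomposition.

**Theorem 1.** *If $G$ embeds in a surface of Euler genus $g\ge 1$, then*
$$\operatorname{tww}(G)\le 32\sqrt g+583 .$$
*For fixed $g$, a corresponding contraction sequence can be found in quadratic time.*

Since $32\sqrt g+583\le\max\{64\sqrt g,1166\}$ and $18\sqrt{47}>123$, this implies (1) for every $g\ge1$.

**What is new.** The main contribution is the proof, given in full in Sections 2 and 3. It uses no layering, tree-decomposition, product structure or cutting of the surface. It assumes no earlier result on twin-width, not even the planar case. The product structure theorem of [10] is bypassed, not reproved.

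We identify pairs of low-degree vertices on the surface for as long as we can. By Euler's formula, only $O(g)$ edges remain when we get stuck. Used directly as contractions, these identifications could create many red edges at a vertex of high degree. So we postpone merging two vertices until they have the same neighbours among the vertices that *currently* have high degree. The key observation is that this set of vertices only shrinks, so no merge ever has to be undone.

**Borrowed ideas.** Identifying low-degree vertices while staying in a class was used by Bonnet, Kim, Reinald and Thomassé [3], building on work of Kotzig and of Norine, Seymour, Thomas and Wollan [12]. There it bounds *oriented* twin-width, and the conversion to twin-width has a doubly exponential loss. Sorting vertices by their neighbours in a small set appears in [5, 9, 10], where the set comes from a decomposition of the graph. Grouping by degree sums, as in Lemma 4, is due to Ahn, Hendrey, Kim and Oum [1] and is also used in [10].

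## 2. Definitions

All graphs are finite and simple. To *identify* two vertices is to replace them by one vertex adjacent to all their other neighbours.

**Twin-width.** We use the standard definition by partitions. Two disjoint sets of vertices of $G$ are *red neighbours* if $G$ has both an edge and a non-edge between them. In a partition of $V(G)$, the *red degree* of a part is the number of other parts that are its red neighbours.

A partition is *$w$-reachable* if it can be obtained from the partition into singletons by merging two parts at a time, with all red degrees at most $w$ throughout. The twin-width $\operatorname{tww}(G)$ is the least $w$ for which $\{V(G)\}$ is $w$-reachable.

**Surfaces.** Fix a surface $\Sigma$, orientable or not, of Euler genus $g$. Euler's formula has the following standard consequence.

> **(E)** An $n$-vertex graph that embeds in $\Sigma$ has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is bipartite.

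Two distinct vertices of a graph embedded in $\Sigma$ are *close* if they are adjacent, or if they are consecutive in the cyclic order of neighbours around some vertex.

Identifying two close vertices $x,y$ gives a graph that is again embedded in $\Sigma$. If they are adjacent, contract the edge $xy$. If they are non-adjacent and consecutive around $z$, first draw an edge $xy$ alongside the path $xzy$, and then contract it.

**Big and light vertices.** Fix a real number $s>36$. A vertex of a graph is

- *big* if its degree is greater than $2s$;
- *light* if its degree is at most $s$ and it has at most two big neighbours.

## 3. Proof of Theorem 1

### The greedy process stops only when few edges remain

**Lemma 2.** *Let $H$ be a graph with $m$ edges embedded in $\Sigma$. If no two light vertices of $H$ are close, then $m/s\le 27g/(s-36)$.*

*Proof.* Let $S$ be the set of vertices that are not light, and let $e$ be the number of edges of $H[S]$. Every $z\in S$ has degree at least 3, and in the cyclic order around $z$ each light neighbour is followed by a neighbour in $S$. So $z$ has at most as many light neighbours as neighbours in $S$. Summing over $z$, at most $2e$ edges join $S$ to light vertices. No edge joins two light vertices, so (E) gives
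$$m\le 3e\le 9(|S|+g).$$

Let $A$ be the set of vertices of degree greater than $s$, let $B\subseteq A$ be the set of big vertices, and let $R=S\setminus A$. The degrees sum to $2m$, so $|A|\le 2m/s$ and $|B|\le m/s$.

Each vertex of $R$ has at least three neighbours in $B$. Applying (E) to the bipartite graph between $R$ and $B$ gives $3|R|\le 2(|R|+|B|+g)$, and hence $|R|\le 2m/s+2g$. Therefore $|S|\le 4m/s+2g$ and
$$m\le 36m/s+27g,$$
which rearranges to the claim. ∎

### Identifying light vertices is cheap

Suppose that $H$ is obtained from $G$ by identifications. We regard the vertices of $H$ as subsets of $V(G)$ and call them *blocks*. The blocks partition $V(G)$, and two blocks are adjacent in $H$ exactly when $G$ has an edge between them. For a block, the words degree, big and light refer to $H$.

Let $B\subseteq V(G)$ be the union of the big blocks. Split each block into *pieces*: two of its vertices lie in the same piece if, in $G$, they have the same neighbours in $B$.

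**Lemma 3.** *Let $H$ be obtained from $G$ by repeatedly identifying two vertices that are light in the current graph. Then:*

1. *every big block is a single vertex of $G$;*
2. *every block has at most $8$ pieces;*
3. *the partition of $V(G)$ into pieces is $(16s+7)$-reachable.*

*Proof.* All three statements hold for $H=G$. Suppose that they hold for $H$, and let $H'$ be obtained by identifying light blocks $X$ and $Y$. Call the pieces for $H$ *old* and the pieces for $H'$ *new*.

The block $X\cup Y$ has degree at most $2s$, and no other degree increases. Thus every big block of $H'$ is a big block of $H$, which proves statement 1. It also shows that the union $B'$ of the big blocks of $H'$ is contained in $B$. Hence every new piece is a union of old pieces.

Each of $X$ and $Y$ has edges to at most two vertices of $B$, so each has at most $2^2=4$ old pieces. Thus every block of $H'$, including $X\cup Y$, contains at most 8 old pieces. This proves statement 2.

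Now merge the old pieces into the new ones, two parts at a time, in any order. At every moment, each part lies inside a new piece, and each block of $H'$ contains at most 8 parts. There are two kinds of part.

- A part $\{b\}$ with $b\in B'$ has red degree 0, because $b$ is adjacent to all or none of the vertices of each new piece.
- Any other part lies in a block of $H'$ of degree at most $2s$. Its red neighbours lie in that block or in adjacent blocks, so there are at most $7+8\cdot 2s$ of them.

This proves statement 3. ∎

### Finishing when few edges remain

**Lemma 4.** *If $H$ is as in Lemma 3 and has $m$ edges, then*
$$\operatorname{tww}(G)\le\max\{16s+7,\;2m/s\}.$$

*Proof.* We arrange the blocks into *groups*. The *weight* of a group is the sum of the degrees of its blocks. Start with each block in its own group, and unite two groups of weight at most $s$ for as long as possible. In the end, every group either is a single big block or has weight at most $2s$. All groups but at most one have weight greater than $s$, so there are at most $2m/s+1$ groups.

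By Lemma 3, we may start from the partition into pieces. Treat the groups one after another. In each group, list the pieces block by block. Merge the first piece with the second, the result with the third, and so on. At any moment there are again two kinds of part.

- A part $\{b\}$ with $b\in B$ forms its own group and is not a red neighbour of any piece. Each other group contains at most one part that is not a piece. So $\{b\}$ has red degree at most $2m/s$.
- Any other part $Z$ lies in a group of weight at most $2s$. By the order of merging, at most one block meets $Z$ without being contained in it. A piece outside $Z$ with an edge to $Z$ lies either in that block, or in one of the at most $2s$ blocks adjacent to a block of the group. So there are at most $7+8\cdot2s$ such pieces. Every red neighbour of $Z$ contains one of them, so $Z$ has red degree at most $16s+7$.

Once every group has become a single part, at most $2m/s+1$ parts remain. Merge them in any order. ∎

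### Conclusion

Set $s=2\sqrt g+36$ and embed $G$ in $\Sigma$. While the current graph has two close light vertices, identify them. The final graph $H$ is embedded in $\Sigma$, so by Lemma 2 its number $m$ of edges satisfies
$$\frac{2m}{s}\le\frac{54g}{2\sqrt g}=27\sqrt g .$$
Lemma 4 now gives
$$\operatorname{tww}(G)\le\max\{32\sqrt g+583,\;27\sqrt g\}=32\sqrt g+583 .$$

For the running time, fix $g$ and let $n=|V(G)|$, so that $G$ has $O(n)$ edges. An embedding in a fixed surface can be found in linear time [11]. There are fewer than $n$ identifications. Each takes $O(n)$ time: scan the cyclic orders for a close light pair, update the embedding, and recompute the pieces by refining the blocks with the neighbourhood of each vertex of $B$. The grouping and merging in Lemma 4 take $O(n^2)$ time. This proves Theorem 1. ∎

## 4. A by-product: excluded minors

This section is not needed for Theorem 1. Lemma 3 does not use the embedding, so it applies to other classes. For graphs with no $K_t$ minor, the previous bounds that I know of come from [3, 4] and are at least doubly exponential in $t$.

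**Theorem 5.** *Every graph with no $K_t$ minor has twin-width at most $18^{t+o(t)}$.*

Exponential growth is necessary. For $0<\varepsilon\le 1/2$ and integers $r>1/\varepsilon$, Bonnet and Déprés [2] constructed graphs of twin-width greater than $2^{(1-\varepsilon)r}$ that become trees after deleting $r$ vertices. These graphs have no $K_{r+3}$ minor.

*Proof.* Let $t\ge3$. Fox and Wei [6] proved that every $n$-vertex graph with no $K_t$ minor has at most $cn$ non-empty cliques, where $c=3^{2t/3+o(t)}$. In particular, it has at most $cn$ edges. We may assume $c\ge2$. We use the following standard consequence (compare [12]).

> **(∗)** Let $U,W$ be disjoint vertex sets in a graph with no $K_t$ minor. After discarding at most $c|W|$ vertices of $U$, the sets $N(u)\cap W$ for the remaining $u\in U$ have size at most $t-2$ and take at most $c|W|+1$ values.

To prove (∗), start with the edgeless graph $J$ on $W$. For each $u\in U$ in turn, if two neighbours of $u$ in $W$ are not yet adjacent in $J$, join one such pair and discard $u$. Contracting each discarded vertex into one end of its pair shows that $J$ is a minor of the given graph. So $J$ has at most $c|W|$ edges and at most $c|W|$ non-empty cliques. For each remaining $u$, the set $N(u)\cap W$ is a possibly empty clique of $J$. It has at most $t-2$ vertices, since otherwise it would form a $K_t$ minor together with $u$. This proves (∗).

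Now take $s=36c^3$, and allow light vertices to have up to $t-2$ big neighbours instead of two. The proof of Lemma 3 is unchanged, with $2^{t-2}$ and $2^{t-1}$ in place of $4$ and $8$. Its bound on red degrees becomes $2^{t-1}(2s+1)-1$.

Starting from a graph $G$ with no $K_t$ minor, identify two light vertices whenever they are adjacent or have the same neighbourhood. Each step gives a minor of $G$. Let $H$ be the final graph, and let $n$ be its number of vertices. Define $S,A,B,R$ as in Lemma 2, and let $L$ be the set of light vertices.

We have $|A|\le 2cn/s$. Every vertex of $R$ has at least $t-1$ neighbours in $B$, so (∗) gives $|R|\le c|B|\le c|A|$. Thus $|S|\le 4c^2n/s$.

The vertices of $L$ have pairwise distinct neighbourhoods, all contained in $S$, so (∗) gives $|L|\le 2c|S|+1$. Hence
$$n\le 3c|S|+1\le 12c^3n/s+1=n/3+1,$$
and so $n=1$. The only block has at most $2^{t-1}$ pieces, which we merge in any order. Therefore $\operatorname{tww}(G)<2^{t-1}(72c^3+1)=18^{t+o(t)}$. ∎
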